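\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\operatorname{Frob}}

\begin{document}

\title{Finiteness theorems for sporadic supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A07; Secondary 11F80, 33C20}

\begin{abstract}
Partial sums $c(n)$ of a hypergeometric series sometimes obey a supercongruence $c(pn)\equiv\gamma_p\,c(n)$ modulo a high power of $p$. The known examples occur at a few isolated arguments. We prove finiteness theorems which account for this. In the fourteen Calabi--Yau families of order four, only finitely many rational arguments admit such a congruence modulo $p^3$ with integers $\gamma_p=O(p^{3/2})$; no modularity is assumed. In order five, only finitely many admit a Ramanujan-type congruence modulo $p^5$, once one particular character is set aside. A companion result for congruences along powers of $p$ holds in every order $d\ge4$.
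\end{abstract}

\maketitle

\section{Introduction}

\noindent
The \emph{Ap\'ery numbers} $\sum_k\binom nk^2\binom{n+k}k^2$ and the \emph{Almkvist--Zudilin numbers} both satisfy $c(pn)\equiv c(n)\pmod{p^3}$ for primes $p\ge5$. The first fact is due to Gessel \cite{Ge}, the second to Amdeberhan and Tauraso \cite{AT}. Such supercongruences are now known for all fifteen sporadic Ap\'ery-like sequences; see the introduction of \cite{Sh}. The opposite problem is far less developed: to prove that sequences with this behavior are as scarce as computer searches suggest. We take it up for the other large source of supercongruences, the partial sums of hypergeometric series.

\smallskip
\noindent
First, some notation. We write $\equiv_m$ for congruence modulo $m$, and $v$ for the $p$-adic valuation with $v(p)=1$. Let $d\ge4$ and $k=\lfloor d/2\rfloor$. Let $\alpha=\{\alpha_1,\dots,\alpha_d\}$ be a multiset of rationals in $(0,1)$, with least common denominator $N$, such that $f_\alpha(X)=\prod_j(X-e^{2\pi i\alpha_j})$ lies in $\Z[X]$. For each $d$ there are finitely many $\alpha$; there are fourteen for $d=4$ and fourteen for $d=5$. For $z\in\Q\setminus\{0,1\}$ and a polynomial $P$, put
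$$T(j)=\frac{(\alpha_1)_j\cdots(\alpha_d)_j}{j!^d}\,z^j,\qquad c_P(n)=\sum_{j=0}^{n-1}P(j)\,T(j).$$
A \emph{residue class} always means a reduced one.

\smallskip
\noindent
Two groups of examples motivate this work. For $d=4$ and the singular argument $z=1$, the sum $c_1(p)$ is congruent modulo $p^3$ to the $p$-th coefficient of a newform of weight four. This was conjectured by Rodriguez Villegas and proved by Long, Tu, Yui and Zudilin \cite{LTYZ}; Roberts and Rodriguez Villegas \cite{RRV} proposed extensions to powers of $p$. For $d=2k+1$, Zudilin \cite{Z} found that Ramanujan-like series for $1/\pi^k$ come with congruences which, in the extended form of \cite{Gu}, read
\begin{equation}\label{rama}
c_P(pn)\equiv_{p^{2k+1}}\chi(p)\,p^k\,c_P(n),
\end{equation}
where $\chi$ is a real primitive character. For $1/\pi^2$, the table in \cite{DPVZ} lists fifteen rational cases. Can lists of this kind be infinite?

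\smallskip
\noindent
Our main results are the next three theorems.

\begin{theorem}\label{T1}
Fix $C>0$. There are only finitely many pairs $(\alpha,z)$ with $d=4$ that have the following property: for every large prime $p$ in some residue class, there is an integer $\gamma_p$ with $|\gamma_p|\le Cp^{3/2}$ and
$$c_1(pn)\equiv_{p^3}\gamma_p\,c_1(n)\qquad(1\le n\le4).$$
\end{theorem}

\noindent
For odd $d$, the pair $(\alpha,z)$ has a \emph{determinant character} $\varepsilon(p)=\bigl(\frac{\delta(1-z)}p\bigr)$, where the integer $\delta$ depends only on $\alpha$. It is defined in Lemma \ref{sheaf}.

\begin{theorem}\label{T2}
There are only finitely many pairs $(\alpha,z)$ with $d=5$ for which some nonzero $P\in\Q[x]$ of degree at most $4$ and some real primitive character $\chi\ne\varepsilon$ satisfy
$$c_P(pn)\equiv_{p^5}\chi(p)\,p^2\,c_P(n)\qquad(1\le n\le5)$$
for all large primes $p$.
\end{theorem}

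\noindent
Call $\gamma\in\overline\Q_p^{\times}$ a \emph{multiplier at $p$} if $v(\gamma)<d$ and, for some $P\in\overline\Q_p[x]$, the sequence $c_P(p^r)/\gamma^r$ has a nonzero limit. For example, the limit exists and is a unit if $P(0)$ is a unit and $c_P(p^r)\equiv_{p^{wr}}\gamma\,c_P(p^{r-1})$ for all $r\ge1$, with some $w>v(\gamma)$.

\begin{theorem}\label{T3}
Fix $d\ge4$. For all but finitely many pairs $(\alpha,z)$, every residue class contains infinitely many primes $p$ at which each multiplier is algebraic of degree exactly $2k$, apart from the value $\varepsilon(p)p^k$ when $d$ is odd.
\end{theorem}

\noindent
Thus, in each order $d\ge4$, only finitely many series have, at all large primes of some residue class, a rational or quadratic multiplier other than $\varepsilon(p)p^k$. This covers the multipliers $\chi(p)p^k$ with $\chi\ne\varepsilon$ and the Frobenius roots of newforms with rational coefficients.

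\smallskip
\noindent
We fall short of a full classification in three ways. The case $\chi=\varepsilon$ of \eqref{rama} is not settled. The finite sets are not determined effectively. Zagier's conjecture \cite{Za}, the corresponding classification problem for Ap\'ery-like recurrences, remains open.

\smallskip
\noindent
The idea that supercongruences reflect a splitting of a motive is put forward in \cite{RRV} and \cite{DPVZ}. The uniform open image theorems of Cadoret and Tamagawa \cite{CT} and of Ellenberg, Hall and Kowalski \cite{EHK} show that small Galois images are rare in one-parameter families. What we add is the passage from congruences for truncated sums, with no Galois representation attached to $\gamma_p$, to a constraint that a large image forbids. The tools are borrowed. The operator of Section 2 follows Dwork's method \cite{Dw}. Playing divisibility against the Weil bound is the device of Serre and Ogus for finding ordinary primes \cite{O}. Lemma \ref{big} follows the strategy of \cite{CT,EHK}, and Corollary \ref{prescribe} that of Chavdarov \cite{Ch}.

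\smallskip
\noindent
In outline, the argument is
$$\text{\emph{telescoping}}+\text{\emph{Weil bound}}+\text{\emph{Faltings' theorem}}.$$
Section 2 attaches a $d\times d$ matrix $\Phi$ to each prime. Section 3 translates supercongruences into properties of its characteristic polynomial, and Section 4 identifies that polynomial with an Euler factor. Section 5 shows that, outside a finite set of $z$, Euler factors can be prescribed modulo an auxiliary prime. The theorems are proved in Section 6, and Section 7 collects some remarks.

\section{Preliminary results}

\noindent
Call $p$ \emph{good} if $p>2dN$ and both $z$ and $1-z$ are $p$-adic units. In Sections 2--4, $p$ is good. Then $T(j)\in\Z_p$ for all $j$, and $T(j)$ is a unit for $j<d$.

Let $R$ be the ring of power series over $\Z_p$ whose coefficients tend to $0$. An element of $R$ is determined by its values at the nonnegative integers. Let $R_1=\Z_p[px]+p^dR$, a closed subring. The definition of $c_P$ makes sense for every $P\in R$.

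\begin{lemma}\label{kernel}
For $0\le j<p$ there is $\kappa_j\in R_1$ such that $T(pn+j)=\kappa_j(n)T(n)$ for all $n\ge0$.
\end{lemma}
\begin{proof}
For $a\in\{\alpha_1,\dots,\alpha_d,1\}$, let $pa'$ be the one number among $a,a+1,\dots,a+p-1$ that is divisible by $p$. In terms of Morita's gamma function,
$$(a)_{pn}=(-p)^n(a')_n\frac{\Gamma_p(a+pn)}{\Gamma_p(a)}.$$
We have $1'=1$, and $a\mapsto a'$ permutes $\alpha$ because $f_\alpha\in\Z[X]$. So we may take
$$\kappa_j(x)=z^{(p-1)x+j}\prod_{i=1}^d\frac{\Gamma_p(\alpha_i+px)\,\Gamma_p(1)}{\Gamma_p(\alpha_i)\,\Gamma_p(1+px)}\cdot\frac{(\alpha_i+px)_j}{(1+px)_j}.$$
It is known that $\Gamma_p(a+px)$ is a power series over $\Q_p$ whose coefficient of $x^i$ has valuation at least $i\bigl(1-\frac1p-\frac1{p-1}\bigr)$; see \cite{LR}. The same bound holds for $z^{(p-1)x}=\exp(x\log z^{p-1})$. As $p>4d$ and the valuations are integers, they are at least $\min(i,d)$. Hence all factors lie in $R_1$. Each denominator is a nonzero constant modulo $p$, so it is invertible in $R_1$.
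\end{proof}

\noindent
Define three operators on $R$ by
\begin{gather*}
UP(x)=\sum_{j=0}^{p-1}\kappa_j(x)P(px+j),\qquad U'h(x)=p^d\kappa_0(x)h(px),\\
\Delta h(x)=z\prod_{i=1}^d(x+\alpha_i)\,h(x+1)-x^dh(x).
\end{gather*}
Summation in blocks of length $p$, and telescoping, give
\begin{equation}\label{sums}
c_P(pn)=c_{UP}(n),\qquad c_{\Delta h}(n)=n^dh(n)T(n).
\end{equation}

\begin{lemma}\label{matrix}
The map $\Delta$ is injective, $R/\Delta R$ is free over $\Z_p$ with basis $1,x,\dots,x^{d-1}$, and $U\Delta=\Delta U'$. Let $\Phi$ be the matrix of $U$ on $R/\Delta R$, with rows and columns numbered from $0$. Then row $i$ of $\Phi$ is divisible by $p^i$.
\end{lemma}
\begin{proof}
Since $z-1$ is a unit, $\Delta$ raises degrees in $\F_p[x]$ by exactly $d$. Therefore the map $(Q,h)\mapsto Q+\Delta h$, where $\deg Q<d$, is bijective modulo $p$. By completeness it is bijective.

By \eqref{sums}, both $c_{U\Delta h}(n)$ and $c_{\Delta U'h}(n)$ equal $(pn)^dh(pn)T(pn)$. As no $T(n)$ vanishes, $U\Delta h=\Delta U'h$.

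Finally $UR\subset R_1$, and the image of $R_1$ in $R/\Delta R$ is $\bigoplus_{i<d}\Z_p\,p^ix^i$.
\end{proof}

\noindent
Write $E_p(X)=\det(X-\Phi)=\sum_{i=0}^d(-1)^ie_iX^{d-i}$.

\begin{corollary}\label{rec}
For $P\in\Z_p[x]$ and $r\ge0$, we have
$$\sum_{i=0}^d(-1)^ie_i\,c_P(p^{r+d-i})\equiv_{p^{dr}}0.$$
\end{corollary}
\begin{proof}
By the Cayley--Hamilton theorem, $E_p(U)P=\Delta h$ for some $h\in R$. Apply \eqref{sums} with $n=p^r$.
\end{proof}

\section{Main results on the sequences $c_P(n)$ at a single prime}

\begin{theorem}\label{local}
Let $p$ be a good prime.
\begin{itemize}
\item[(a)] Every multiplier at $p$ is a root of $E_p$.
\item[(b)] Let $d=4$ and $\gamma\in\Z_p$. If $c_1(pn)\equiv_{p^3}\gamma\,c_1(n)$ for $1\le n\le4$, then $\gamma^2-e_1\gamma+e_2\equiv_{p^3}0$.
\item[(c)] Let $d=5$ and $\gamma=\pm p^2$. Let $P\in\Z_p[x]$ have degree at most $4$ and be nonzero modulo $p$. If $c_P(pn)\equiv_{p^5}\gamma\,c_P(n)$ for $1\le n\le5$, then $E_p(\gamma)\equiv_{p^{10}}0$.
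\end{itemize}
\end{theorem}
\begin{proof}
(a) By linearity, for $P\in\overline\Q_p[x]$ the sum in Corollary \ref{rec} has valuation at least $dr-O(1)$. Divide it by $\gamma^r$ and let $r\to\infty$. Since $v(\gamma)<d$, we get $E_p(\gamma)\lim_r c_P(p^r)/\gamma^r=0$.

\smallskip
For the other two parts, suppose that $\deg P<d$, $w\le d$, and $c_P(pn)\equiv_{p^w}\gamma\,c_P(n)$ for $1\le n\le d$. Taking differences and using \eqref{sums}, we find $(UP-\gamma P)(j)\equiv_{p^w}0$ for $0\le j<d$, because these $T(j)$ are units. Modulo $p^d$, the series $UP-\gamma P$ is a polynomial of degree less than $d$. By interpolation it vanishes modulo $p^w$. So the coefficient vector $\mathbf P$ of $P$ satisfies
\begin{equation}\label{eigen}
\Phi\mathbf P\equiv_{p^w}\gamma\mathbf P.
\end{equation}

(b) By \eqref{eigen}, column $0$ of $\Phi$ is $(\gamma,0,0,0)^t$ modulo $p^3$. The number $e_2$ is the sum of the principal $2\times2$ minors. Those which involve the index $0$ add up to $\gamma(e_1-\gamma)$ modulo $p^3$. The minor with indices $1\le i<j$ is divisible by $p^{i+j}$, hence by $p^3$.

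\smallskip
(c) By Lemma \ref{matrix}, the matrix
$$W=\operatorname{diag}(1,p^{-1},p^{-2},p^{-2},p^{-2})\,(\gamma-\Phi)$$
is integral. By \eqref{eigen}, $W\mathbf P\equiv_{p^3}0$. Multiplying by the adjugate and using a unit entry of $\mathbf P$, we obtain $\det W\equiv_{p^3}0$. It remains to note that $E_p(\gamma)=p^7\det W$.
\end{proof}

\section{The reduction to Euler factors}

\noindent
So far $E_p$ is only a $p$-adic polynomial. To bound its coefficients we compare it with the finite hypergeometric sums of Beukers, Cohen and Mellit \cite{BCM}. Write
$$\frac{f_\alpha(X)}{(X-1)^d}=\frac{\prod_{a\in A}(X^a-1)}{\prod_{b\in B}(X^b-1)},\qquad M=\frac{\prod_{a\in A}a^a}{\prod_{b\in B}b^b},$$
with disjoint multisets $A,B$ of divisors of $N$. Then $\sum a=\sum b$ and $|B|-|A|=d$. The elements of $A\cup B$ have no common factor, since $X=1$ is the only pole. Moreover
$$T(n)=(z/M)^n\,\frac{\prod_{a\in A}(an)!}{\prod_{b\in B}(bn)!}.$$

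Let $q=p^f$, let $\omega$ be the Teichm\"uller character of $\F_q^\times$, and let $g(m)$ be the Gauss sum of $\omega^m$, with $g(0)=-1$. In our situation, the sum of \cite[Theorem 1.3]{BCM} is
$$H_q(t)=\frac1{1-q}\sum_{m=0}^{q-2}h_m\,\omega(t)^m,$$
where $h_0=1$ and, for $m\ne0$,
\begin{equation}\label{hm}
h_m=(-1)^d\,q^{-|A|+\#\{b\in B\,:\,q-1\,\mid\,bm\}}\prod_{a\in A}g(am)\prod_{b\in B}g(-bm)\;\omega\bigl((-1)^{\sum a}/M\bigr)^m.
\end{equation}
We use two published facts about it.

\begin{itemize}
\item[(F1)] \cite[Theorem 1.5]{BCM} For $t\ne0,1$, the number $\pm q^{|A|-1}H_q(t)$ differs from $\#\overline V_{t/M}(\F_q)$ by a fixed integer polynomial in $q$. Here the sign is fixed and $\overline V_\lambda$ is an explicit family of varieties. In particular $H_q(t)\in\Z[1/p]$.
\item[(F2)] \cite[Theorem 8.4.2]{K}, with the normalization of \cite[Section 3]{BCM}. If $N\mid q-1$, the sums $H$ over $\F_q$ and its extensions are the Frobenius traces of a lisse $\ell$-adic sheaf on $\mathbb P^1_{\F_q}\setminus\{0,1,\infty\}$. It has rank $d$ and is tame, geometrically irreducible and pure of weight $d-1$. Its local monodromy is unipotent at $0$, is a pseudo-reflection at $1$, and has characteristic polynomial $f_\alpha$ at $\infty$.
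\end{itemize}

\begin{theorem}\label{trace}
For a good prime $p$ and $q=p^f$, we have $\Tr\Phi^f=H_q(z)$.
\end{theorem}
\begin{proof}
Iterating Lemma \ref{kernel} gives
$$U^fP(x)=\sum_{m=0}^{q-1}K_m(x)P(qx+m),\qquad U'^fh(x)=q^dK_0(x)h(qx),$$
where $K_m\in R$ and $K_m(n)=T(qn+m)/T(n)$. Put $x_m=m/(1-q)$. The $m$-th summand is a compact operator on $R[1/p]$. In the basis $(x-x_m)^i$ it is triangular with diagonal entries $K_m(x_m)q^i$. Traces of compact operators are additive in exact sequences \cite{S}, so Lemma \ref{matrix} yields
$$\Tr\Phi^f=\Tr U^f-\Tr U'^f=\frac1{1-q}\Bigl(\sum_{m=0}^{q-1}K_m(x_m)-q^d\Bigr).$$
The recurrence for $T$ implies
$$K_{q-1}(x)\prod_i(qx+q-1+\alpha_i)=q^dK_0(x+1)\prod_i(x+\alpha_i).$$
Since $K_0(0)=1$, this gives $K_{q-1}(-1)=q^d$, which cancels the last term. It remains to prove $K_m(x_m)=h_m\omega(z)^m$ for $0<m<q-1$.

Let $\theta=m/(q-1)$, and let $n$ tend $p$-adically to $-\theta$ through positive integers. Choose $\varpi$ with $\varpi^{p-1}=-p$, matching the additive character in the Gauss sums. For $a\in A\cup B$ put
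$$e=\lfloor a\theta\rfloor,\qquad m'=am-e(q-1),\qquad n'=an+e.$$
Then $0\le m'<q-1$, $n'\to-m'/(q-1)$, and
\begin{equation}\label{split}
\frac{(a(qn+m))!}{(an)!}=\frac{(qn'+m')!}{n'!}\prod_{i=1}^e\frac{an+i}{a(qn+m)+i}.
\end{equation}
The last product tends to $1/q$ if $a\theta\in\Z$, and to $1$ otherwise. Apply $f$ times the formula $L!=(-p)^{\lfloor L/p\rfloor}\lfloor L/p\rfloor!/\Gamma_p(-L)$. If $\sigma$ is the sum of the base $p$ digits of $m'$, we get
$$\varpi^{-(q-1)n'-m'}\,\frac{(qn'+m')!}{n'!}\longrightarrow\Bigl(\varpi^{\sigma}\prod_{i=0}^{f-1}\Gamma_p\Bigl(\Bigl\{\frac{p^im'}{q-1}\Bigr\}\Bigr)\Bigr)^{-1}=\frac{-1}{g(-am)},$$
by the Gross--Koblitz formula \cite{GK}. Here $(q-1)n'+m'=a((q-1)n+m)$, so these powers of $\varpi$ cancel between $A$ and $B$. With them removed, \eqref{split} tends to a limit $\Lambda_a$. Using $g(j)g(-j)=\omega(-1)^jq$ for $q-1\nmid j$, we may write it in two ways:
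$$\Lambda_a=-\frac{\omega(-1)^{am}g(am)}q,\qquad
\frac1{\Lambda_a}=\begin{cases}-q\,g(-am)&\text{if }a\theta\in\Z,\\-g(-am)&\text{otherwise.}\end{cases}$$
Use the first form on $A$ and the second on $B$. Since $(z/M)^{(q-1)n+m}\to\omega(z/M)^m$, the result agrees with \eqref{hm}.
\end{proof}

\begin{corollary}\label{weil}
We have $E_p\in\Z[X]$, and its complex roots have absolute value $p^{(d-1)/2}$.
\end{corollary}
\begin{proof}
By (F1), all power sums of the roots lie in $\Z[1/p]\cap\Z_p=\Z$. Hence $E_p\in\Q[X]$, and its roots are algebraic integers. If $N\mid p^f-1$, their $f$-th powers are the Frobenius eigenvalues of the sheaf in (F2) at $z$.
\end{proof}

\section{Further preliminary results}

\noindent
We now fix $\alpha$ and vary $z$ and $p$. Let $\Gamma\subset GL_d(\Z)$ be generated by the companion matrices of $(X-1)^d$ and $f_\alpha$. By Beukers and Heckman \cite[Theorem 6.5]{BH}, its Zariski closure is $Sp_d$ for even $d$ and $O_d$ for odd $d$.

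Let $\ell$ be a prime, large in terms of $\alpha$. By strong approximation \cite{N}, the reduction of $\Gamma$ modulo $\ell$ contains the group $S$, where $S=Sp_d(\F_\ell)$ for even $d$, and $S$ is the kernel of the spinor norm on $SO_d(\F_\ell)$ for odd $d$. This group is perfect and absolutely irreducible, and its projective image $\overline S$ is simple. Frobenius elements are geometric.

\smallskip
\noindent
The next lemma is standard in the theory of hypergeometric motives. We include a proof because we need the sheaf over $\Q$ itself.

\begin{lemma}\label{sheaf}
There are a dense open subscheme $Y\subset\operatorname{Spec}\Z[t]$ and a representation $\rho:\pi_1(Y)\to GL_d(\Z_\ell)$ with Frobenius traces $H_q(t)$. Its geometric monodromy is the hypergeometric representation of $\pi_1(\mathbb P^1(\mathbb C)\setminus\{0,1,\infty\})$ onto $\Gamma$. Frobenius at an $\F_p$-point multiplies the $\Gamma$-invariant form by $p^{d-1}$.

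If $d$ is odd, there is a nonzero integer $\delta$ such that Frobenius at $z\in Y(\F_p)$ equals $\varepsilon(p)p^kg_p$, with $g_p\in SO_d(\Z_\ell)$ and $\varepsilon(p)=\bigl(\frac{\delta(1-z)}p\bigr)$.
\end{lemma}
\begin{proof}
By (F1), Grothendieck's trace formula and \cite{D}, there is an open $Y$ on which $H$ is the trace function of a virtual sheaf $\sum m_i\mathcal F_i$. Here the $\mathcal F_i$ are distinct, irreducible, lisse and pure, and the integers $m_i$ are nonzero. We shrink $Y$ freely.

By Theorem \ref{trace} and Corollary \ref{weil}, the terms of any one weight other than $d-1$ cancel at all points over prime fields. The Frobenius elements of these points are dense, so there are no such terms.

Consider the virtual Galois representation
$$W=\sum_{i,j}m_im_j\,H^2_c\bigl(Y_{\overline\Q},\mathcal F_i\otimes\mathcal F_j^\vee\bigr)(1).$$
The trivial representation occurs in it with multiplicity $\sum m_i^2$. Reducing at a large prime $p\equiv_N1$ and using (F2), we see that $\dim W=1$. For any large $p$, and $q=p^f$, Deligne's bounds give
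$$\Tr(\Frob_p^f\mid W)=q^{-d}\sum_{t\in Y(\F_q)}|H_q(t)|^2+o(1)\qquad(f\to\infty).$$
Formula \eqref{hm} shows $|h_m|^2\le q^d$, so by Parseval's identity the main term lies in $[0,1]$. The left side is $\sum n_\lambda\lambda^f$, with integers $n_\lambda$ and distinct $\lambda$ of modulus $1$. Its mean square gives $\sum n_\lambda^2\le1$, and $\sum n_\lambda=1$. So it is a single power $\lambda^f$, and positivity forces $\lambda=1$. By Chebotarev's theorem $W$ is trivial. Thus $\sum m_i^2=1$, and the virtual sheaf, having rank $d>0$, is an actual one.

The traces are real, so $\rho^\vee\cong\rho(d-1)$. This gives the similitude factor. By specialization of the tame fundamental group, the geometric monodromy in characteristic zero is irreducible with the local data of (F2). Levelt's theorem \cite[Theorem 3.5]{BH} identifies it with $\Gamma$ in a suitable basis. Since $\Gamma$ spans $M_d(\Z_\ell)$ and all traces of $\rho$ are in $\Z_\ell$, the matrices of $\rho$ in this basis are over $\Z_\ell$.

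For odd $d$, the determinant of $\rho(k)$ is a quadratic character. Geometrically it is ramified exactly at $1$ and $\infty$, so it belongs to a cover $y^2=\delta(1-t)$.
\end{proof}

\noindent
The character $\varepsilon$ does not depend on $\ell$, because $\varepsilon(p)=p^{-kd}\det\Phi$. For $z\in Y(\Q)$, let $\rho_z$ be the resulting representation of $\operatorname{Gal}(\overline\Q/\Q)$. For large $p$, the characteristic polynomial of $\rho_z(\Frob_p)$ is $E_p$.

\begin{lemma}\label{big}
For each large $\ell$, the image of $\rho_z$ modulo $\ell$ has commutator subgroup $S$ for all but finitely many $z\in\Q$.
\end{lemma}
\begin{proof}
Let $G_0\subset G$ be the geometric and arithmetic images in $PGL_d(\F_\ell)$. Both contain $\overline S$ with index at most $2$. As $S$ is a perfect central extension of $\overline S$, it is enough to show that the projective image of $\rho_z$ contains $\overline S$.

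If it does not, then $z$ lifts to a rational point on the cover of $Y_\Q$ attached to $G/J$, for one of the finitely many subgroups $J\not\supset\overline S$. By Faltings' theorem \cite{F}, it suffices to prove that every geometric component of such a cover has genus at least $2$.

A component of degree $n$ corresponds to a transitive action of $G_0$ on $n$ points, with stabilizer $J_0\not\supset\overline S$. We claim that a nontrivial element fixes at most $4n/(3\ell)$ points. Liebeck and Saxl \cite[Theorem 1]{LS} proved this bound for every faithful primitive action of an almost simple group of Lie type over $\F_\ell$, except for socle $PSL_2$ and a few groups over very small fields. These exceptions do not arise here. If $J_0\overline S=G_0$, a maximal subgroup containing $J_0$ gives a faithful primitive quotient action, and the claim follows. Otherwise $J_0\subset\overline S$. Then elements outside $\overline S$ fix nothing, and the previous case applies to each of the two orbits of $\overline S$.

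Consequently, an element of order at least $e$ has at most $n/e+4(e-1)n/(3\ell)$ cycles. The projective monodromy at $0$ has order $\ell\ge8$. At $1$ it has order at least $2$. At $\infty$ it has order at least $4$, since the minimal polynomial of a companion matrix has degree $d$. The Riemann--Hurwitz formula now gives, for the genus $\mathsf g$,
$$2\mathsf g-2\ \ge\ n\Bigl(1-\frac18-\frac12-\frac14-\frac{44}{3\ell}\Bigr)>0\qquad(\ell>118).\qedhere$$
\end{proof}

\noindent
For even $d$, put $Q_p=E_p$. For odd $d$, define $Q_p$ by $\det(X-g_p)=(X-1)Q_p(X)$. In both cases $Q_p\in\Z[1/p][X]$ is monic of degree $2k$. For $\nu\in\F_\ell^\times$, call $Q\in\F_\ell[X]$ \emph{$\nu$-reciprocal} if $Q=X^kF(X+\nu/X)$ with $F$ monic of degree $k$.

\begin{corollary}\label{prescribe}
Let $z$ lie outside the finite set of Lemma \ref{big}, and fix a residue class. There is $\nu\in\F_\ell^\times$ with the following property.
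\begin{itemize}
\item[(a)] If $d$ is even and $Q$ is separable and $\nu$-reciprocal, then infinitely many primes in the class satisfy $Q_p\equiv_\ell Q$ and $p^{d-1}\equiv_\ell\nu$.
\item[(b)] If $d$ is odd, $Q$ is separable and $1$-reciprocal, and $Q(-1)/\nu$ is a square, then infinitely many primes in the class satisfy $Q_p\equiv_\ell Q$.
\end{itemize}
\end{corollary}
\begin{proof}
Commutators act trivially on roots of unity. So, by Lemma \ref{big} and Chebotarev's theorem, there is a coset of $S$ all of whose elements occur as $\rho_z(\Frob_p)$ modulo $\ell$ for infinitely many $p$ in the class. For even $d$, this coset consists of all symplectic similitudes with a certain factor $\nu$. For odd $d$, the $g_p$ run through all elements of $SO_d(\F_\ell)$ with a certain spinor norm $\nu$.

In case (a), give the \'etale algebra $\F_\ell[X]/(Q)$ the involution $\overline X=\nu/X$. Separability makes $X-\overline X$ invertible. The form $\Tr\bigl((X-\overline X)u\overline w\bigr)$ is symplectic, and multiplication by $X$ is a similitude with factor $\nu$ and characteristic polynomial $Q$.

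In case (b), use $\overline X=1/X$ and the symmetric form $\Tr(u\overline w)$. Add a fixed line, scaled to give the required discriminant. We obtain $g\in SO_d(\F_\ell)$ with characteristic polynomial $(X-1)Q$, and $Q(-1)\ne0$ by separability. By Zassenhaus' formula \cite{Zs}, its spinor norm is $\det\bigl(\frac{1+g}2\bigr)=4^{-k}Q(-1)$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\noindent
In each proof we fix one of the finitely many $\alpha$, and a large $\ell$ depending only on $\alpha$ (and $C$). We take $z$ outside the finite set of Lemma \ref{big}. That set does not depend on $P$, on the multipliers, or on the residue class.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $L=\lceil C^2+4C+6\rceil$. Choose $\ell$ so large that $\F_\ell$ contains $2L+1$ consecutive nonzero squares, and also $2L+1$ consecutive nonsquares. Weil's bound for character sums allows this.

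Suppose the congruence holds at all large primes of some class, and let $\nu$ belong to that class. By Theorem \ref{local}(b), the integer $\gamma_p^2-e_1\gamma_p+e_2$ is divisible by $p^3$. By Corollary \ref{weil}, $|e_1|\le4p^{3/2}$ and $|e_2|\le6p^3$. So this integer equals $mp^3$ with $|m|\le L$, and
\begin{equation}\label{square}
e_1^2-4e_2+4mp^3=(2\gamma_p-e_1)^2.
\end{equation}

By the choice of $\ell$, there is $u\in\F_\ell$ such that $u+4m\nu$ is a nonsquare for every $|m|\le L$. For $b_1\in\F_\ell$, put $b_2=(b_1^2-u)/4$ and
$$Q=X^4-b_1X^3+b_2X^2-\nu b_1X+\nu^2=X^2F(X+\nu/X).$$
The quadratic $F$ has discriminant $u+8\nu\ne0$. It vanishes at $\pm2\sqrt\nu$ for at most four values of $b_1$. Avoiding these makes $Q$ separable. Corollary \ref{prescribe}(a) gives infinitely many primes in the class with $E_p\equiv_\ell Q$ and $p^3\equiv_\ell\nu$. At such a prime the left side of \eqref{square} is a nonsquare modulo $\ell$, a contradiction.
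\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\ell>131$, and suppose the congruence holds. Since $\chi\ne\varepsilon$, there is a residue class on which $\chi(p)=-\varepsilon(p)$. For large $p$ in it, $\gamma=-\varepsilon(p)p^2$ satisfies
$$E_p(\gamma)=\gamma^5\det(1+g_p)=2\gamma^5Q_p(-1).$$
This integer is divisible by $p^{10}$, by Theorem \ref{local}(c). Its absolute value is at most $32p^{10}$, by Corollary \ref{weil}. Hence $2Q_p(-1)$ is an integer between $-32$ and $32$.

Each square class in $\F_\ell^\times$ has more than $65$ elements. So there is $u\ne0$ such that $u/\nu$ is a square and $2u$ is not the residue of any of these integers. Among the $\ell$ monic quadratics $F$ with $F(-2)=u$, at most three have a repeated root or vanish at $2$. For any other, $Q=X^2F(X+1/X)$ is separable and $Q(-1)=u$. Corollary \ref{prescribe}(b) gives infinitely many primes in the class with $Q_p(-1)\equiv_\ell u$, a contradiction.
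\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{local}(a), a multiplier is a root of $E_p$. Apart from the excluded value, it is therefore a nonzero rational multiple of a root of $Q_p$. So it suffices to find an irreducible $Q$ to which Corollary \ref{prescribe} applies.

Put $\mu=\nu$ for even $d$, and $\mu=1$ for odd $d$. The equation $\xi^{\ell^k+1}=\mu$ has $\ell^k+1$ solutions in $\F_{\ell^{2k}}$. At most two lie in $\F_{\ell^k}$, and at most $2\ell^{2k/3}$ lie in the other proper subfields. For large $\ell$, more than half of the solutions thus generate $\F_{\ell^{2k}}$. The minimal polynomial $Q$ of such a solution is irreducible and $\mu$-reciprocal. This settles even $d$.

For odd $d$, write $\xi=\eta^{\ell^k-1}$, and let $\mathrm N$ be the norm from $\F_{\ell^{2k}}$ to $\F_\ell$. Then
$$Q(-1)=\mathrm N(1+\xi)=\frac{\mathrm N(\eta+\eta^{\ell^k})}{\mathrm N(\eta)}.$$
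The numerator is a square, because $\eta+\eta^{\ell^k}\in\F_{\ell^k}$. So $Q(-1)$ is a square exactly when $\eta$ is. Half of the solutions $\xi$ come from squares $\eta$ and half from nonsquares, and each half contains a generating solution. We choose the half for which $Q(-1)/\nu$ is a square.
\end{proof}

\section{Conclusions and Remarks}

\noindent
Every argument $z$ satisfies the congruence of Corollary \ref{rec}, which has $d+1$ terms. Our theorems say that two-term congruences with a small or low-degree multiplier, other than $\varepsilon(p)p^k$, occur at only finitely many arguments.

\begin{remark}
The moduli in Theorems \ref{T1} and \ref{T2} are the ones observed in the examples, and the proofs have no power of $p$ to spare. The divisibilities by $p^3$ and $p^{10}$ in Theorem \ref{local} match the Weil bounds exactly. The proofs also use the congruences for all $n\le d$; the case $n=1$ alone does not give \eqref{eigen}.
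\end{remark}

\begin{remark}
For Guillera's series with $\alpha=\{\frac12,\frac13,\frac23,\frac16,\frac56\}$ and $z=-1/80^3$, the computations in \cite{DPVZ} indicate $\chi(p)=\bigl(\frac5p\bigr)$ and $\varepsilon(p)=\bigl(\frac{645}p\bigr)$. It is thus of the kind counted in Theorem \ref{T2}. The value $\varepsilon(p)p^k$, on the other hand, is a root of $E_p$ for every $z\in Y(\F_p)$, so its presence says nothing about $z$. Finiteness for $\chi=\varepsilon$ would need an argument that exploits the rationality of $P$.
\end{remark}

\begin{thebibliography}{DPVZ}

\bibitem[AT]{AT} T. Amdeberhan and R. Tauraso, \emph{Supercongruences for the Almkvist--Zudilin numbers}, Acta Arith. 173 (2016).

\bibitem[BCM]{BCM} F. Beukers, H. Cohen and A. Mellit, \emph{Finite hypergeometric functions}, Pure Appl. Math. Q. 11 (2015); arXiv:1505.02900.

\bibitem[BH]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).

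\bibitem[CT]{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations I, II}, Duke Math. J. 161 (2012) and 162 (2013).

\bibitem[Ch]{Ch} N. Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997).

\bibitem[D]{D} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[DPVZ]{DPVZ} L. Demb\'el\'e, A. Panchishkin, J. Voight and W. Zudilin, \emph{Special hypergeometric motives and their $L$-functions: Asai recognition}, arXiv:1906.07384.

\bibitem[Dw]{Dw} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960).

\bibitem[EHK]{EHK} J. Ellenberg, C. Hall and E. Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. 161 (2012).

\bibitem[F]{F} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

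\bibitem[Ge]{Ge} I. Gessel, \emph{Some congruences for Ap\'ery numbers}, J. Number Theory 14 (1982).

\bibitem[GK]{GK} B. Gross and N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. 109 (1979).

\bibitem[Gu]{Gu} J. Guillera, \emph{Heuristic derivation of Zudilin's supercongruences for rational Ramanujan series}, preprint.

\bibitem[K]{K} N. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton, 1990.

\bibitem[LS]{LS} M. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. 63 (1991).

\bibitem[LR]{LR} L. Long and R. Ramakrishna, \emph{Some supercongruences occurring in truncated hypergeometric series}, Adv. Math. 290 (2016).

\bibitem[LTYZ]{LTYZ} L. Long, F.-T. Tu, N. Yui and W. Zudilin, \emph{Supercongruences for rigid hypergeometric Calabi--Yau threefolds}, Adv. Math. 393 (2021).

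\bibitem[N]{N} M. Nori, \emph{On subgroups of $GL_n(\F_p)$}, Invent. Math. 88 (1987).

\bibitem[O]{O} A. Ogus, \emph{Hodge cycles and crystalline cohomology}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[RRV]{RRV} D. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric supercongruences}, arXiv:1803.10834.

\bibitem[S]{S} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962).

\bibitem[Sh]{Sh} A. Shvets, \emph{Supercongruences modulo $p^{4r}$ for the coefficients of ${}_2F_1(1/3,1/3;1;27z)^3$}, arXiv:2606.15462.

\bibitem[Za]{Za} D. Zagier, \emph{Integral solutions of Ap\'ery-like recurrence equations}, CRM Proc. Lecture Notes 47 (2009).

\bibitem[Zs]{Zs} H. Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962).

\bibitem[Z]{Z} W. Zudilin, \emph{Ramanujan-type supercongruences}, J. Number Theory 129 (2009).

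\end{thebibliography}

\end{document}
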